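\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}

\title{A Short Proof of the Optimal Rate of\\ Feedback Insertion-Deletion Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maringer, Polyanskii, Vorobyev and Welter determined the maximal asymptotic rate of binary codes that use noiseless feedback to correct a fraction $\tau$ of adversarial insertions and deletions. Their proof rests on Berlekamp's converse for the substitution channel and on a long analysis of Horstein's algorithm due to Zigangirov. We give a short, self-contained proof. Its main ingredient is a new code, which splits the messages into two sets of nearly equal weight when it can, and otherwise uses a stack to undo the effect of an uneven split. A single potential function suffices for the analysis. The proof determines the logarithm of the optimal code size up to $O(\log n)$, where $n$ is the blocklength.
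\end{abstract}

\section{Introduction}

Codes for insertions and deletions go back to Levenshtein~\cite{Lev}. The best trade-off between their rate and the fraction of correctable errors is unknown. It is known exactly, however, when \textit{noiseless feedback} lets the sender see what has been received.

Feedback against an adversary was first studied for substitution errors. Berlekamp~\cite{Ber} proved two upper bounds on the rate, the Hamming bound and one of its tangents, and attained the tangent. Schalkwijk's repetition codes~\cite{Sch} and the rubber method of Ahlswede, Deppe and Lebedev~\cite{ADL} are simple, but they meet the Hamming bound only at countably many points. Zigangirov~\cite{Zig} closed the gaps by analysing an algorithm of Horstein~\cite{Hor}. The same problem is also studied as searching with lies~\cite{SW,Mut}.

Maringer, Polyanskii, Vorobyev and Welter~\cite{MPVW} introduced the insertion-deletion version and found its maximal rate. They noticed that a substitution code carries over to this channel if it repeats every corrupted symbol, as Horstein's algorithm does. Most of their paper is a detailed account of Zigangirov's analysis. It takes two lemmas, nine propositions, several piecewise defined potentials and a generic choice of parameters. We know of no other proof of their theorem.

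\subsection{Notation}

We write $[M]=\{1,\ldots,M\}$, $|\y|$ for the length of a binary string $\y$, and $||$ for concatenation. The least number of insertions and deletions that turn a symbol $c$ into $\y$ is
\begin{equation}\label{eq:delta}
\Delta(c,\y)=\begin{cases}|\y|-1,&\text{if $c$ occurs in $\y$},\\ |\y|+1,&\text{otherwise.}\end{cases}
\end{equation}
Logarithms are binary, and $h$ is the binary entropy function. Put $\varphi:=(1+\sqrt5)/2$, $\tau_0:=\sqrt5-2$ and
\begin{equation}\label{eq:F}
F(\tau):=(1+\tau)\left(1-h\left(\frac{\tau}{1+\tau}\right)\right)=\log\frac{2}{1+\tau}+\tau\log\frac{2\tau}{1+\tau}.
\end{equation}
Since $2/(1+\tau_0)=\varphi$ and $2-\varphi=\varphi^{-2}$, we have $F(\tau_0)=(1-2\tau_0)\log\varphi$.

A \textit{voting rule} assigns to every $m\in[M]$ and every binary string $\z$ a bit, called the \textit{vote} of $m$ after $\z$. We read strings from left to right, one symbol per \textit{round}. In a round, $m$ \textit{wins} if the new symbol equals its vote after the preceding symbols, and \textit{loses} otherwise.

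\subsection{Problem statement}

The model is that of~\cite{MPVW}. To send a message $m\in[M]$, the sender uses the channel $n$ times. In the $i$th use it transmits a bit $c_i=c_i(m,\y_1,\ldots,\y_{i-1})$. An adversary, who knows the code and the message, replaces this bit by a possibly empty string $\y_i$, which is shown to the sender. The only restriction on the adversary is
$$
\sum_{i=1}^n\Delta(c_i,\y_i)\le t .
$$
The receiver sees just the concatenation $(\y_1||\ldots||\y_n)$ and must always recover $m$. Let $M_{id}(n,t)$ be the largest $M$ for which this is possible, and for $0\le\tau\le1$ let
$$
R_{id}(\tau):=\limsup_{n\to\infty}\frac{\log M_{id}(n,\lfloor\tau n\rfloor)}{n}.
$$

\subsection{Our contribution}

We give a new proof of the main theorem of~\cite{MPVW}, with an error term. No result from coding theory is assumed.

\begin{theorem}\label{th:main}
We have
$$
R_{id}(\tau)=\begin{cases}
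(1+\tau)\left(1-h\left(\frac{\tau}{1+\tau}\right)\right),&\text{for }0\le\tau\le\sqrt5-2,\\
(1-2\tau)\log\frac{1+\sqrt5}{2},&\text{for }\sqrt5-2<\tau\le\frac12,\\
0,&\text{for }\frac12<\tau\le1.
\end{cases}
$$
Moreover, $\log M_{id}(n,\lfloor\tau n\rfloor)=nR_{id}(\tau)+O(\log n)$ for each fixed $\tau$.
\end{theorem}

The case $\tau=0$ is trivial because $M_{id}(n,0)=2^n$, so we assume $\tau>0$.

The simplification lies in the lower bound. Like Horstein, we keep multiplicative weights on the messages and try to split the total weight in half. A few heavy messages can make this impossible. Our observation is that a round won by a \textit{small} set of messages can be undone at no cost, so that only splits by large sets have to be balanced.

Several ingredients are borrowed. The role of retransmission is from~\cite{MPVW}. Cancelling an error by two further symbols is the idea behind~\cite{Sch,ADL}, and backtracking in a search tree appears in~\cite{FRPU}. Splitting by a minimal set resembles the rule of Naghshvar, Javidi and Wigger~\cite{NJW}. The closest precedent we know for undoing a round is due to Dereniowski, Tiegel, Uzna\'nski and Wolleb-Graf~\cite{DTUW}, who pair opposite answers about a single heavy vertex when searching a graph. The upper bound contains no new idea. It combines the simulation of substitutions by insertions from~\cite{MPVW} with Berlekamp's counting and the three-candidate majority argument of~\cite{Ber,SW}.

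\subsection{Outline}

Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:lower} derives the lower bound from a statement about voting rules, which is proved in Section~\ref{sec:rule}. Section~\ref{sec:conclusion} contains closing remarks.

\section{Upper bound on $R_{id}(\tau)$}\label{sec:upper}

Both branches of the upper bound come from one inequality.

\begin{lemma}\label{lem:count}
For every integer $j$ with $0\le j\le\min(t,n/2)$,
$$
M_{id}(n,t)\binom{n+t-3j}{t-j}\le 2\cdot2^{\,n+t-3j}.
$$
\end{lemma}

Let $t=\lfloor\tau n\rfloor$. For fixed $\theta>0$ and $a=\theta b+O(1)$, Stirling's formula gives $\log\big(2^{a+b}/\binom{a+b}{a}\big)=bF(\theta)+O(\log b)$. We use this with $a=t-j$ and $b=n-2j$.
\begin{itemize}
\item If $\tau\le\tau_0$, take $j=0$. Then $\log M_{id}(n,t)\le nF(\tau)+O(\log n)$.
\item If $\tau_0<\tau<1/2$, take $j=\lfloor n(\tau-\tau_0)/(1-2\tau_0)\rfloor$. Then $b=n(1-2\tau)/(1-2\tau_0)+O(1)$ and $a=\tau_0b+O(1)$. Hence
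$$
\log M_{id}(n,t)\le bF(\tau_0)+O(\log n)=n(1-2\tau)\log\varphi+O(\log n).
$$
\item If $\tau\ge1/2$, take $j=\lfloor n/2\rfloor$. The lemma gives $M_{id}(n,t)\le M_{id}(n,j)\le4$.
\end{itemize}
This is the upper bound in Theorem~\ref{th:main}.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix a code with $M$ messages that corrects $t$ errors. Given $m$ and a string $\z$, cut up to $n$ consecutive pieces $\y_1,\y_2,\ldots$ from $\z$, ending $\y_i$ at the first occurrence of $c_i(m,\y_1,\ldots,\y_{i-1})$ after the previous pieces. If exactly $i<n$ pieces are completed, let $m$ vote for $c_{i+1}(m,\y_1,\ldots,\y_i)$ after $\z$. If $n$ pieces are completed, let it vote for $0$. Each of the first $n$ wins of $m$ completes a piece.

Suppose that $|\z|=n+t$ and that $m$ has at most $t$ losses on $\z$. Then all $n$ pieces are completed. Attach the rest of $\z$ to $\y_n$. By~\eqref{eq:delta}, $\sum_i\Delta(c_i,\y_i)=|\z|-n=t$, so $\z$ is a possible output for $m$. Therefore
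\begin{equation}\label{eq:unique}
\text{on a string of length $n+t$, at most one message has at most $t$ losses.}
\end{equation}

We claim that on a string of length $n+t-3j$, at most two messages have exactly $t-j$ losses. Suppose that three do. Give each of them $j$ credits and append $3j$ symbols, charging one credit per loss. While all three have credit left, append the majority of their votes. As soon as one has no credit, discard that one. From then on, append the vote of the poorer of the other two, breaking ties arbitrarily.

Each round costs the retained messages at most one credit in total, so their total credit is at least the number of rounds remaining. In the second stage only the richer message can lose, and it can therefore always pay. Thus two messages finish with at most $t$ losses each, contradicting~\eqref{eq:unique}.

For a fixed message, a string determines its pattern of wins and losses, and conversely. So each message has exactly $t-j$ losses on $\binom{n+t-3j}{t-j}$ strings of length $n+t-3j$. Summing over the messages and using the claim proves the lemma.
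\end{proof}

\section{Lower bound on $R_{id}(\tau)$}\label{sec:lower}

Fix $\beta\in[\varphi,2)$ and put $\alpha:=2-\beta$. Since $1-\alpha\beta^2=(\beta-1)(\beta^2-\beta-1)\ge0$, we have
\begin{equation}\label{eq:ab}
\alpha+\beta=2,\qquad \alpha\beta^2\le1,\qquad 0<\alpha<\tfrac12,\qquad \beta>\tfrac32.
\end{equation}
Given a voting rule, every message $m$ starts with \textit{weight} $w_m=1$. The weight is multiplied by $\beta$ at each win and by $\alpha$ at each loss. We call the rule \textit{persistent} if a message that loses a round always keeps its vote for the next round.

\begin{proposition}\label{prop:rule}
Let $k\ge2$ be an integer and $K=2^k$. For every $M$ there is a persistent voting rule on $[M]$ such that, after any string $\z$, all messages but at most one have weight at most $M(1+2/K)^{|\z|}\alpha^{-(k+1)}$.
\end{proposition}

\subsection{The code}

Let $n\ge3$, $t\le n$, $k=\lceil\log n\rceil$ and $M=\lfloor\beta^n\alpha^{t+k+1}/64\rfloor$, and suppose that $M\ge1$. Take the rule of Proposition~\ref{prop:rule}.

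\medskip
\noindent\textbf{Encoding.} In the $i$th channel use, transmit the vote of $m$ after $(\y_1||\ldots||\y_{i-1})$.

\medskip
\noindent\textbf{Decoding.} Output the heaviest message after the whole received string.

\medskip
We claim that reading $\y_i$ multiplies the weight of the transmitted message by at least $\beta\alpha^{\Delta(c_i,\y_i)}$. If $c_i$ occurs in $\y_i$, then $m$ loses until the first occurrence. By persistence it still votes for $c_i$ at that point, and wins. Each of the other $|\y_i|-1=\Delta(c_i,\y_i)$ symbols contributes a factor of at least $\alpha$. If $c_i$ does not occur in $\y_i$, the factor is $\alpha^{|\y_i|}\ge\beta\alpha^{|\y_i|+1}=\beta\alpha^{\Delta(c_i,\y_i)}$, because $\alpha\beta\le1$. This proves the claim, so $m$ ends with weight at least $\beta^n\alpha^t$.

The received string has length at most $2n$, and $(1+2/K)^{2n}\le e^4<64$. By Proposition~\ref{prop:rule}, all messages but at most one have weight less than $64M\alpha^{-(k+1)}\le\beta^n\alpha^t$. Hence $m$ is the unique heaviest message, and
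\begin{equation}\label{eq:lower}
M_{id}(n,t)\ge\left\lfloor\beta^n\alpha^{t+\lceil\log n\rceil+1}/64\right\rfloor .
\end{equation}

\subsection{Choice of the parameters}

For $t=\lfloor\tau n\rfloor$, inequality~\eqref{eq:lower} gives
$$
\log M_{id}(n,t)\ge n(\log\beta+\tau\log\alpha)-O(\log n).
$$
If $\tau\le\tau_0$, take $\beta=2/(1+\tau)\in[\varphi,2)$. The coefficient of $n$ is then $F(\tau)$ by~\eqref{eq:F}. If $\tau_0<\tau<1/2$, take $\beta=\varphi$. Then $\alpha=\varphi^{-2}$, and the coefficient is $(1-2\tau)\log\varphi$. For $\tau\ge1/2$ we only need $M_{id}(n,t)\ge1$. Thus Theorem~\ref{th:main} follows once Proposition~\ref{prop:rule} is proved.

\section{Construction and analysis of the voting rule}\label{sec:rule}

\subsection{The voting rule}

For $A\subseteq[M]$, let $w(A)$ be the sum of the weights in $A$. Call $A$ \textit{small} if $|A|\le K$, and \textit{large} otherwise. The \textit{halves} of $A$ are the two parts of a fixed partition of $A$ into sets of sizes $\lceil|A|/2\rceil$ and $\lfloor|A|/2\rfloor$. A half may be empty, and is then treated like any other set.

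The rule keeps a stack of subsets of $[M]$, initially empty. At the start of a round, let $W:=w([M])$, and let $B$ be the set of messages that lost the previous round. In the first round $B=\emptyset$. A round has three steps. All arbitrary choices are fixed in advance, so the votes depend only on the string read so far.

\medskip
\noindent\textbf{Step 1.} If the stack is empty, push one set. This set is $B$ if $w(B)\ge W/2$. Otherwise it is an inclusion-minimal subset of $[M]\setminus B$ of weight at least $W/2$.

\medskip
\noindent\textbf{Step 2.} Let $A$ be the top set of the stack. Assign one symbol to $A$ and the other to $[M]\setminus A$, in such a way that the members of $B$ keep their votes. We say that $A$ wins if its symbol arrives, and loses otherwise.

\medskip
\noindent\textbf{Step 3.} If $A$ is small and wins, leave it on the stack and push its two halves. In all other cases, pop $A$.

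\subsection{Analysis}

The idea is as follows. Suppose that a small set wins and its two halves then lose in turn. Every message has won twice and lost once, so every weight has been multiplied by $\alpha\beta^2\le1$, and the stack is as before. The first round has been undone. The stack lists the losses we are still waiting for, which suggests counting them in advance.

Let $a_m$ be the number of sets on the stack that contain $m$, and $b_m$ the number that do not. Define
$$
v_m:=w_m\,\alpha^{a_m}\beta^{b_m},\qquad V:=\sum_{m\in[M]}v_m .
$$
Thus $v_m$ is the weight that $m$ would have if all sets on the stack lost one after another.

\begin{lemma}\label{lem:stack}
The following hold in every round.
\begin{enumerate}
\item[(a)] If $A$ is large, then the stack is empty before and after the round, and $W/2\le w(A)\le(1/2+1/K)W$.
\item[(b)] Either $B\subseteq A$ or $B\cap A=\emptyset$.
\item[(c)] After the round, $a_m\le k+1$ for all messages but at most one.
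\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:potential}
Each round multiplies $V$ by at most $1+2/K$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:rule}]
The members of $B$ all cast the same vote in the previous round. By Lemma~\ref{lem:stack}(b), Step~2 can therefore be carried out, and the rule is persistent. Initially $V=M$, so $V\le M(1+2/K)^{|\z|}$ after $\z$ by Lemma~\ref{lem:potential}. Since $\beta>1$, we have $w_m\le V\alpha^{-a_m}$. Now apply Lemma~\ref{lem:stack}(c).
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:stack}]
We argue by induction on the round. Write $A'$ for the set used in Step~2 of the previous round, if there was one. Pushes and pops preserve the following structure. A nonempty stack consists of layers $0,1,2,\ldots$, where layer $0$ is the set pushed in Step~1, and each higher layer consists of one or both halves of the top set of the layer below.

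(a) Step~3 pushes only small sets. So a large $A$ was pushed in Step~1, and it is popped in the same round.

Next, Step~1 chooses $B$ only when $B$ is small. Indeed, the previous round ended by popping $A'$. If $A'$ is small, then it lost and $B=A'$. If $A'$ is large, then by induction and $K\ge4$, each side of that round had between $1/4$ and $3/4$ of the total weight. As $3\alpha<\beta$, the losers are now lighter than the winners. So $w(B)<W/2$, and $B$ is not chosen.

Hence a large $A$ is inclusion-minimal with $w(A)\ge W/2$. Its lightest element has weight at most $W/K$, and removing this element leaves weight less than $W/2$. This proves~(a).

(b) This is clear if Step~1 has just pushed $A$. Otherwise the previous round left the stack nonempty, so $A'$ is small. If $A'$ won, then $B=[M]\setminus A'$ and $A\subseteq A'$. If $A'$ lost, then $B=A'$, and $A$ is the set that lay directly below it. This is either the other half of the same set, which is disjoint from $B$, or the set of which $B$ is a half, which contains $B$.

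(c) Sets in the same layer are disjoint, so each message lies in at most $k+1$ sets of layers $0,\ldots,k$. If there are higher layers, then the bottom set has at most $2^k$ elements. The top set of layer $k$ then has at most one element, and it contains all sets of the higher layers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Suppose that $A$ is large. By Lemma~\ref{lem:stack}(a), $V$ equals the total weight both before and after the round, and the winners have weight at most $(1/2+1/K)W$ before it. So the new value of $V$ is at most
$$
\beta\left(\frac12+\frac1K\right)W+\alpha\left(\frac12-\frac1K\right)W\le\left(1+\frac2K\right)W .
$$

Suppose that $A$ is small. If Step~1 pushes $A$, then $V$ changes from $W$ to $\alpha w(A)+\beta(W-w(A))$. This is at most $W$, since $w(A)\ge W/2$ and $\alpha+\beta=2$. It remains to consider Steps~2 and~3.

If $A$ loses and is popped, the factor that $A$ contributed to $v_m$ moves into $w_m$, so no $v_m$ changes. If $A$ wins, a message in $A$ gets a factor $\beta$ for winning and $\alpha\beta$ from the two halves. A message outside $A$ gets $\alpha$ for losing and $\beta^2$ from the two halves. So every $v_m$ is multiplied by $\alpha\beta^2\le1$.
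\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have obtained the maximal rate of binary feedback insertion-deletion codes from one counting argument and one potential function. The two branches of the rate have a plain meaning here. The relation $\alpha+\beta=2$ pays for balanced rounds, and $\alpha\beta^2\le1$ pays for undoing the others. The second constraint becomes tight at $\tau=\sqrt5-2$.

Proposition~\ref{prop:rule} also gives a short proof of Zigangirov's theorem. On the substitution channel with $t$ errors, the transmitted message ends with weight at least $\beta^{n-t}\alpha^t$. For $0<\tau\le(3-\sqrt5)/4$, the choice $\alpha=2\tau$ then yields the rate $1-h(\tau)$.

Theorem~\ref{th:main} concerns only the rate, and we have made no attempt at efficiency. As described, our code stores $M$ weights, whereas the algorithm in~\cite{MPVW} needs only $O(n)$ arithmetic operations. It would be interesting to have an equally short analysis of a code that fast.

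\end{document}
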